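\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\sub}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of decoupling for surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Yang on decoupling for hypersurfaces of revolution in $\R^n$ generated by arbitrary smooth surfaces in $\R^3$. The region where the angular curvature degenerates is treated by flat decoupling alone, and the only decoupling theorem we quote is that of Bourgain and Demeter.
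\end{abstract}

\maketitle

\section{Introduction}

Fourier decoupling originates in the work of Wolff \cite{Wolff2000} on local smoothing. For hypersurfaces whose Gaussian curvature never vanishes, the sharp inequalities are due to Bourgain and Demeter \cite{BD2015,BD2017}.

Once the curvature may vanish, the pieces in a decoupling inequality have to be adapted to the surface. This was done for planar curves in \cite{BGLSX,Yang2}, for analytic surfaces of revolution in $\R^3$ in \cite{BDK2019}, and for all smooth surfaces in $\R^3$ in \cite{LiYang2023,GMO24}.

In \cite{LiYang2025}, Li and Yang treated, in every dimension, the hypersurfaces obtained by rotating a smooth surface in $\R^3$. Their argument rests on the radial principle and the degeneracy locating principle of \cite{LiYang2024}. The latter also underlies their subsequent theorem for all smooth hypersurfaces in $\R^4$ \cite{LiYang2025b}. In this paper we derive the theorem on surfaces of revolution directly from the Bourgain--Demeter theorem.

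\subsection{Decoupling inequalities in $\R^n$}

We keep the conventions of \cite{LiYang2025}. A \emph{parallelogram} $P$ is the image of a cube under an affine bijection, and $\mu P$ is its concentric dilate. Its \emph{width} is the least side length of a rectangle containing it. A function $\mathsf B$ is an \emph{overlap function} of a family $\mathcal P$ if $\sum_{P\in\mathcal P}1_{\mu P}\le \mathsf B(\mu)$ for all $\mu\ge1$. We write $N_\delta(X)$ for the $\delta$-neighbourhood of $X$.

\begin{defn}
A set $X\sub\R^n$ is $\ell^q(L^p)$ decoupled into a finite family $\mathcal P$ of parallelograms at cost $A$ if $\mathcal P$ covers $X$ and
\[
\Big\|\sum_{P}f_P\Big\|_p\le A\,(\#\mathcal P)^{\frac12-\frac1q}\Big(\sum_P\|f_P\|_p^q\Big)^{1/q}
\]
whenever each $f_P$ is Fourier supported in $P\cap X$.
\end{defn}

\subsection{Main decoupling result}

Let $n=l+3$ with $l\ge1$, and write points of $\R^3$ as $(y,r)$ with $y\in\R^2$. Let $M_0$ be a compact piece (a finite union of smooth closed discs or squares) of a smooth surface $\tilde M_0\sub\{r>0\}$. Rotation about the $y$-plane produces
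\begin{equation}\label{eqn:M}
M=\{(y,\xi)\in\R^2\times\R^{l+1}:(y,|\xi|)\in M_0\},
\end{equation}
and $\tilde M$ is obtained from $\tilde M_0$ in the same way. Put
\[
\omega(t)=\big(t,\sqrt{1-|t|^2}\big),\qquad \Psi(y,r,t)=(y,r\omega(t)),\qquad t\in\R^l,\ |t|<1 .
\]
Up to orthogonal maps, \eqref{eqn:M} is a finite union of pieces
\begin{equation}\label{eqn:piece}
M=\Psi\big(M_0\times\{|t|\le 1/2\}\big),
\end{equation}
where $M_0$ is now a graph of one of the forms
\[
\text{(Type I)}\quad r=g(y_1,y_2),\qquad\qquad \text{(Type II)}\quad y_2=g(y_1,r).
\]
Here $g$ is smooth near its domain $\Omega$, which is compact, connected and the closure of its interior. A piece of Type I has second fundamental form $(-D^2g)\oplus r^{-1}I_l$, up to a nonzero factor and a choice of basis. It is therefore convex exactly when $D^2g\le0$.

\begin{thm}[Li--Yang]\label{thm:main}
Let $M$ be given by \eqref{eqn:M} or \eqref{eqn:piece}. For $\eps\in(0,1]$ and $0<\delta\ll_M1$ there is a family $\mathcal P$ of parallelograms, each of width at least $\delta$ and contained in $N_{C\delta}(\tilde M)$, such that $N_\delta(M)$ is $\ell^p(L^p)$ decoupled into $\mathcal P$ at cost $C\delta^{-\eps}$ for all $2\le p\le\frac{2(n+1)}{n-1}$. The constant $C$ and the overlap function of $\mathcal P$ depend only on $M$ and $\eps$.

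If $M$ is a convex piece of Type I, the same holds with $\ell^2(L^p)$ decoupling.
\end{thm}

This is \cite[Theorems 1.3 and 1.5]{LiYang2025}. The appendix covers the variant \cite[Theorem 2.3]{LiYang2025}, in which the sphere is replaced by a $C^2$ graph. We do not revisit the separate statements of that paper on radial functions and on homogeneous functions.

\subsection{Main ideas}

\subsubsection{Counting at the end}
Let $j$ be the maximal rank of $D^2g$. Apart from cones and cylinders, which satisfy $\ell^2$ decoupling, the final family necessarily has $\gtrsim\delta^{-(l+j)/2}$ members. We may therefore spend $\gamma^{-\frac{l+j}2(\frac12-\frac1p)}$ whenever we reduce the thickness of a piece by a factor $\gamma$, and no intermediate cardinalities need to be compared. Flat decoupling into $N$ pieces costs $N^{1-2/p}$, so it is affordable if $N\lesssim\gamma^{-(l+j)/4}$.

\subsubsection{Type II surfaces}
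Away from the zero set of $\partial_rg$, a Type II surface is of Type I. Suppose that $j=2$ and that this zero set is a curve. It meets $O(w^{-1})$ squares of side $w$. Rotating these and cutting into angular caps of size $w^{1/2}$ gives $O(w^{-(l+2)/2})$ pieces of thickness $\gamma=w^2$. This number is exactly $\gamma^{-(l+2)/4}$. So we apply flat decoupling, rescale and repeat. This replaces Sections 5--11 of \cite{LiYang2025}, including the pseudo-polynomials, the rescaling-invariant family of surfaces and the decoupling of rotated sublevel sets. That flat decoupling can be affordable on a thin set was already used in \cite[Section 2]{BD2017}, for strips on the hyperbolic paraboloid.

\subsubsection{Type I surfaces}
Here we condense known ideas into a single step. Approximation by a simpler surface between consecutive scales is due to Pramanik and Seeger \cite{PS2007}, and is the content of the radial principle of \cite{LiYang2024}. Taylor approximation, the case distinction according to $\det D^2g$, and the use of derivatives to locate its sublevel sets come from \cite{LiYang2023}. We prove all that we need from these papers.

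\subsection{Outline of the paper}
Section \ref{sec:prelim} describes the pieces and their rescaling, and Section \ref{sec:tools} collects the tools. Sections \ref{sec:I} and \ref{sec:II} treat the two types. Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:app} is the appendix.

\subsection{Notation}
\begin{enumerate}
\item We assume $\eps\le1/10$ and put $\kappa=\delta^\eps$. It suffices to obtain the cost $O(\kappa^{-C_n})$, where $C_n$ always denotes a constant depending only on $n$.

\item Other constants may depend on $M$, $\eps$ and, when one is present, a fixed dilation factor $\mu$. A family is \emph{boundedly overlapping} if $\sum1_{\mu R}\lesssim1$ for each fixed $\mu$. We take $\delta$ small in terms of $M,\eps,\mu$. This loses nothing: our family does not depend on $\mu$ and has $O(\delta^{-n})$ members, and for $\delta\gtrsim1$ a covering by cubes of side $\delta$ will do.

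\item A polynomial is \emph{bounded} if its degree and coefficients are $O(1)$, and $\|G\|$ is the supremum of $|G|$ over $[-1,1]^m$. A function is \emph{$\gamma$-flat} on a set if it is within $O(\gamma)$ of an affine function there.

\item We freely use equivalence of norms for polynomials $G$ of degree at most $d$. Thus $\sup_{\mu W}|G|\lesssim\sup_W|G|$ for a parallelogram $W$. If $G$ is $\gamma$-flat on $W$, it is within $O(\gamma)$ on $W$ of its tangent affine function at any point of $W$. If $W$ is a cube of side $w\le1$ in a bounded region, then $\sup_W|G|\gtrsim w^d\|G\|$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

In this section, we set up the pieces of our decomposition. By the triangle inequality, Theorem \ref{thm:main} passes to finite unions, so from now on $M$ is given by \eqref{eqn:piece}.

\fbox{Notation} Fix $2\le p\le\frac{2(n+1)}{n-1}$. We work either in the \emph{$\ell^p$ case} $q=p$ or in the \emph{$\ell^2$ case} $q=2$, and put $\theta=\frac12(\frac12-\frac1q)$.

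\subsection{Admissible families}

\begin{defn}
A finite family $\mathcal R$ of parallelograms is admissible for a map $\Phi$, with weights $A_R$, if it is boundedly overlapping and, for each fixed $\mu\ge1$,
\[
\Big\|\sum_Rf_R\Big\|_p\lesssim\Big(\sum_RA_R^q\|f_R\|_p^q\Big)^{1/q}
\]
whenever each $f_R$ is Fourier supported in $\Phi(\mu R)$.
\end{defn}

We use the following rules without further comment.
\begin{enumerate}
\item Subfamilies of admissible families are admissible. A boundedly overlapping union of $N$ admissible families is admissible with the weights multiplied by $N$. In particular, a boundedly overlapping family with $N$ members is admissible with weight $N$.
\item Suppose each member $R$ of an admissible family is replaced by an admissible family of sets $R'\sub CR$. The result is admissible, and the weights multiply. Indeed $\mu R'\sub2C\mu R$, so the overlap bounds and the inequalities can be applied in succession.
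\item The inequality is invariant under affine bijections of frequency space. By Fubini's theorem and Minkowski's inequality, it persists when the Fourier supports are replaced by their products with $\R^m$.
\end{enumerate}

\subsection{Cells and rescaling}

\begin{defn}
A cell is a set $R=B\times T\sub\R^3\times\R^l$ of diameter $O(\kappa)$, within $O(\kappa)$ of $M_0\times\{|t|\le3/5\}$, where
\[
B=\{(y,r):y\in S,\ |r-L(y)|\le\eta\},\qquad T=t_0+[-\tau,\tau]^l,\qquad \tau^2\sim\eta,
\]
$S$ is a parallelogram and $L$ is affine. Its normalised coordinates $(u,\rho,v)\in[-1,1]^n$ are given by
\[
y=\Xi_S(u),\qquad r=L(y)+\eta\rho,\qquad t=t_0+\tau v,
\]
where $\Xi_S:[-1,1]^2\to S$ is an affine bijection.
\end{defn}

\begin{lem}\label{lem:rescale}
For each cell $R$ there are an affine bijection $\Lambda$ of $\R^n$ and a quadratic form $Q(v)\sim|v|^2$ such that, in normalised coordinates and on each fixed dilate of $R$,
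\[
\Lambda\circ\Psi=\Psi_Q+O(\kappa),\qquad\text{where }\Psi_Q(u,\rho,v)=(u,\rho-Q(v),v).
\]
\end{lem}

\begin{proof}
Write $\xi=(\xi',\xi_{l+1})$, and put $a(\xi)=\xi\cdot\omega(t_0)$ and $b(\xi)=\xi'-a(\xi)t_0$. The linear map $(a,b)$ is invertible. Let $r_0$ be the value of $r$ at the centre of $B$, so that $r=r_0+O(\kappa)$. Since $\tau\lesssim\kappa$, for $\xi=r\omega(t)$ we have
\begin{align*}
a(\xi)&=r-\tfrac r2|\omega(t)-\omega(t_0)|^2=r-\tfrac12r_0\tau^2|D\omega(t_0)v|^2+O(\kappa\tau^2),\\
b(\xi)&=r\tau v+(r-a(\xi))t_0=r_0\tau v+O(\kappa\tau).
\end{align*}
Take
\[
\Lambda(y,\xi)=\Big(\Xi_S^{-1}(y),\frac{a(\xi)-L(y)}\eta,\frac{b(\xi)}{r_0\tau}\Big),\qquad Q(v)=\frac{r_0\tau^2}{2\eta}|D\omega(t_0)v|^2.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:cells}
For a cell $R$, let $P_R=\Lambda^{-1}([-1,1]^n)$.
\begin{enumerate}
\item[(a)] For each $\mu$ there is $\mu'\lesssim1$ with $\Psi(\mu R)\sub\mu'P_R$ and $\mu P_R\sub\Psi(\mu'R)$.
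\item[(b)] In the normalised coordinates of $R$, consider parallelograms $R'\sub CR$, each containing a ball of radius $\gtrsim\kappa$. If they are admissible for $\Psi_Q$, then they are admissible for $\Psi$ with the same weights.
\item[(c)] (Flat decoupling) In the $\ell^p$ case, a boundedly overlapping family of $N$ cells is admissible for $\Psi$ with weight $N^{1-2/p}=N^{4\theta}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The first inclusion is immediate. For the second, write $\Lambda\circ\Psi=\Psi_Q+e$ and let $z\in[-\mu,\mu]^n$. The map $x\mapsto\Psi_Q^{-1}(z-e(x))$ sends a large fixed cube into itself. It has a fixed point by Brouwer's theorem, and this point is a preimage of $z$.

(b) As $\Psi_Q^{-1}$ is Lipschitz on bounded sets, $\Lambda\Psi(\mu R')\sub\Psi_Q(\mu'R')$ for some $\mu'\lesssim1$.

(c) Let $\varphi_R$ be the affine image of a fixed bump function, equal to $1$ on $\mu'P_R$ and supported in $2\mu'P_R$. These supports have bounded overlap, by (a) and the injectivity of $\Psi$. Hence $(f_R)\mapsto\sum\check\varphi_R*f_R$ has norm $O(1)$ from $\ell^2(L^2)$ to $L^2$, and norm $O(N)$ from $\ell^\infty(L^\infty)$ to $L^\infty$. Now interpolate.
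\end{proof}

\subsection{Levels and splitting}

Put
\[
Z=N_\delta(M_0),\qquad\Delta(y,r)=\delta+\dist((y,r),\tilde M_0).
\]
We also fix $j\in\{1,2\}$, which will be chosen in Section \ref{sec:proof}.

\begin{defn}\label{defn:level}
Let $\delta\le\sigma\le1$. A cell $R=B\times T$ has level $\sigma$ if $B$ contains a ball of radius $\gtrsim\sigma$, and there is a bounded bivariate polynomial $G$ such that one of the following holds on each fixed dilate of $B$:
\[
\text{(Type I)}\ \ \Delta\sim\delta+\sigma|\rho-G(u_1,u_2)|,\qquad
\text{(Type II)}\ \ \Delta\sim\delta+\sigma|u_2-G(u_1,\rho)|.
\]
We further require:
\begin{enumerate}
\item[(i)] if $j=1$, then $\|\det D^2G\|\lesssim(\delta/\sigma)^2$;
\item[(ii)] for a Type I cell in the $\ell^2$ case, $D^2G(u)\le O(\delta/\sigma)I$ at the points $(u,\rho)$ of $Z$ in each fixed dilate of $B$.
\end{enumerate}
\end{defn}

We say that $R$ \emph{splits} into a family of cells, with given weights, if the family is admissible for $\Psi$, lies in a bounded dilate of $R$ and covers $(Z\cap B)\times T$. Splittings can be composed a bounded number of times. All of them will use the following cells.

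\begin{lem}\label{lem:child}
Let $R$ have level $\sigma$, and work in its normalised coordinates. Let $\delta/\sigma\le\gamma\le1$, and let $W$ be a parallelogram in a bounded region of $\R^2$ that contains a ball of radius $\gtrsim\gamma$. Let $L'$ be a bounded affine function with $|G-L'|\lesssim\gamma$ on $W$, let $T'\sub[-1,1]^l$ be a cube, and let $C$ be large.
\begin{enumerate}
\item[(I)] If $R$ is of Type I, assume that $T'$ has side $\sim\gamma^{1/2}$, and put
\[
R'=\{u\in W,\ |\rho-L'(u)|\le C\gamma,\ v\in T'\}.
\]
\item[(II)] If $R$ is of Type II, assume that $L'$ depends only on $u_1$, that $W$ has two sides of length $\eta_W$ parallel to the $\rho$-axis, and that $T'$ has side $\sim\eta_W^{1/2}$. Put
\[
R'=\{(u_1,\rho)\in W,\ |u_2-L'(u_1)|\le C\gamma,\ v\in T'\}.
\]
\end{enumerate}
Then $R'$ is a cell of the same type and of level $\gamma\sigma$. It contains all points of $(Z\cap B)\times T'$ lying over $W$.
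\end{lem}

\begin{proof}
The set $R'$ has the shape of a cell and lies in a bounded dilate of $R$. Its base contains a translate of $c\gamma B$, hence a ball of radius $\gtrsim\gamma\sigma$. Its polynomial is
\[
G'=(C\gamma)^{-1}(G-L')\circ\Xi_W,
\]
where in (II) we choose $\Xi_W$ to preserve the $\rho$-direction. This polynomial is bounded. Its Hessian is $(C\gamma)^{-1}Y^{T}(D^2G)Y$, where $Y=O(1)$ is the linear part of $\Xi_W$, so (i) and (ii) are inherited. Finally, $\Delta\le2\delta$ on $Z$. So $|\rho-G|$, respectively $|u_2-G|$, is $O(\delta/\sigma)=O(\gamma)$ on $Z\cap B$.
\end{proof}

Take $\gamma=\delta/\sigma$, tile $[-1,1]^2$ by squares $W$ of side $\sim\gamma$, and let each $L'$ be constant. The triangle inequality then gives the following.

\begin{cor}\label{cor:trivial}
A cell of level $\sigma\le\delta/\kappa$ splits into cells of level $\delta$ with weight $\kappa^{-n}$.
\end{cor}

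\section{Main tools}\label{sec:tools}

In this section, we state the Bourgain--Demeter theorem, draw two consequences from it, and record two facts about polynomials.

We say that a family $\mathcal U$ of parallelograms in $\R^m$ \emph{decouples $\phi$ at scale $\gamma$ with weight $A$} if the sets $U\times[-\gamma,\gamma]$ are admissible for $(x,z)\mapsto(x,\phi(x)+z)$ with weight $A$. This is unaffected by adding an affine function, or an error $O(\gamma)$, to $\phi$. We write $\mathcal T_\gamma$ for a tiling of $[-1,1]^l$ by dyadic cubes of side $\sim\gamma^{1/2}$, and $Q(v)\sim|v|^2$ is a quadratic form on $\R^l$.

\subsection{Bourgain--Demeter decoupling}

\begin{thm}[\cite{BD2015,BD2017}]\label{thm:BD}
Let $m\le n-1$, and let $\phi$ satisfy $\|\phi\|_{C^3}\lesssim1$ and $|\det D^2\phi|\gtrsim1$ on $[-2,2]^m$. In the $\ell^2$ case, assume that $D^2\phi$ is definite. Then a tiling of $[-1,1]^m$ by cubes of side $\sim\gamma^{1/2}$ decouples $\phi$ at scale $\gamma$ with weight $\gamma^{-m\theta-\eps}$.
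\end{thm}

The uniformity in $\phi$ comes from \cite[Section 7]{BD2015}, and that in $p$ from interpolation. The dilation by $\mu$ is allowed because we may sort the cubes into $O(1)$ well separated classes and apply the usual statement to each class at scale $C\mu^2\gamma$.

\begin{lem}\label{lem:nondeg}
Let $\phi$ be a bounded polynomial in $m\le n-1$ variables, and let $\gamma,\lambda\in(0,1]$. Let $\mathcal U$ be a boundedly overlapping family of rectangles in a bounded region, with all sides $\sim\gamma^{1/2}$. Suppose each contains a point where $|\det D^2\phi|\gtrsim\lambda$ and where, in the $\ell^2$ case, $D^2\phi$ is definite. Then $\mathcal U$ decouples $\phi$ at scale $\gamma$ with weight $\lambda^{-C_n}\gamma^{-m\theta-\eps}$.
\end{lem}

\begin{proof}
We may assume that $\lambda$ is small. We may also assume $\gamma\le\lambda^4$, since otherwise $\#\mathcal U\lesssim\lambda^{-2m}$. Sort $\mathcal U$ into $O(\lambda^{-2m})$ groups, each within $O(\lambda^2)$ of one of the given points $x_0$. The eigenvalues of $Y=D^2\phi(x_0)$ have moduli between $c\lambda$ and $O(1)$. The substitution
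\[
x=x_0+C\lambda^2|Y|^{-1/2}x'
\]
puts the group in the unit cube. Up to affine terms, it turns $(C\lambda^2)^{-2}\phi$ into a quadratic form whose Hessian has eigenvalues $\pm1$, plus a polynomial with coefficients $O(\lambda^{1/2})$. Apply Theorem \ref{thm:BD} at scale $(C\lambda^2)^{-2}\gamma$. Each $U$ lies in a bounded dilate of any tile that it meets. Each tile meets $O(\lambda^{-m/2})$ of the sets $U$, and we separate these by the triangle inequality.
\end{proof}

\subsection{Polynomials of one variable}

Part (a) of the next lemma is a form of the theorem of Yang \cite{Yang2}.

\begin{lem}\label{lem:curve}
Let $I_0$ be an interval of length $O(1)$, let $h$ be a polynomial of bounded degree with $|I_0|^2\sup_{I_0}|h''|\lesssim1$, and let $0<\gamma\le1$. Let $\mathcal I$ consist of the maximal dyadic subintervals $I$ of $I_0$ with $|I|^2\sup_I|h''|\le\gamma$. Thus $h$ is $\gamma$-flat on each $I$, and
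\begin{equation}\label{eqn:length}
|I|\gtrsim\min\Big\{|I_0|,\big(\gamma/\sup_{I_0}|h''|\big)^{1/2}\Big\}.
\end{equation}
\begin{enumerate}
\item[(a)] $\mathcal I$ decouples $h$ at scale $\gamma$ with weight $\gamma^{-\theta-\eps}$.
\item[(b)] The products $I\times T$, $T\in\mathcal T_\gamma$, decouple $h(x)-Q(v)$ at scale $\gamma$ with weight $\gamma^{-(l+1)\theta-\eps}$. In the $\ell^2$ case, this is asserted only for those $I$ that contain a point where $h''\le O(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale $I_0$ to $[0,1]$. Suppose that $\mu I$ meets $\mu I'$ and $|I'|<|I|$. The dyadic parent $\hat I'$ of $I'$ lies in a bounded dilate of $I$, so
\[
\gamma<|\hat I'|^2\sup_{\hat I'}|h''|\lesssim|I'|^2\sup_I|h''|\le\gamma|I'|^2/|I|^2.
\]
Thus $|I'|\sim|I|$, which gives bounded overlap. We now prove (b). The proof of (a) is the same with $v$ deleted, and needs no sign condition.

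Call a dyadic interval $J\sub I_0$ \emph{good} if its distance to every complex zero of $h''$ is at least $|J|$. Factorising $h''$ shows that $|h''|$ is comparable to a constant on a good interval. Assign to $I$ the largest good interval containing it, or $I$ itself if there is none. An assigned interval $J\ne I_0$ lies within $O(|J|)$ of one of the $O(1)$ zeros, and $|J|\gtrsim\gamma^{1/2}$. So there are $O(1+\log(1/\gamma))$ assigned intervals, and we may fix one of them.

Put $s=\gamma+|J|^2\sup_J|h''|\lesssim1$. Since $h$ is $s$-flat on $J$, Theorem \ref{thm:BD} for $Q$ separates the sets $J\times T_1$, $T_1\in\mathcal T_s$, with weight $s^{-l\theta-\eps/2}$. If $s\le C\gamma$, each of these contains $O(1)$ products $I\times T$, and we are done.

Otherwise $J$ is good and $|h''|\sim s|J|^{-2}\gg\gamma$ on $J$. Hence the intervals $I\sub J$ have length $\sim(\gamma/s)^{1/2}|J|$, and in the $\ell^2$ case $h''<0$ on $J$. Rescale $J\times T_1$ to the unit cube, remove the affine terms and divide by $s$. Lemma \ref{lem:nondeg} with $\lambda=1$ now separates the products $I\times T$ with weight $(\gamma/s)^{-(l+1)\theta-\eps/2}$. Multiplying the weights gives (b).
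\end{proof}

\subsection{Two approximation lemmas}

The first lemma is from \cite{LiYang2023}, and the use of the \L ojasiewicz inequality to prove it is from \cite{LiYang2024}.

\begin{lem}\label{lem:hessian}
For each $d$ there is $\beta\in(0,1]$ with the following property. If $G$ is a bounded bivariate polynomial of degree at most $d$ with $\|\det D^2G\|\lesssim w\le1$, then
\[
G(x)=h(e\cdot x)+b\cdot x
\]
up to a polynomial with coefficients $O(w^\beta)$. Here $|e|=1$, $|b|\lesssim1$, and $h$ is a bounded polynomial of degree at most $d$.
\end{lem}

\begin{proof}
The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} states that, on a ball, the distance to the (nonempty) zero set of a real polynomial $F$ is at most $C|F|^{c}$ for some $C,c>0$. Apply it to $G\mapsto\int_{[-1,1]^2}(\det D^2G)^2$ on the unit ball of the space of polynomials of degree at most $d$. After dividing $G$ by a constant, we find that it is within $O(w^\beta)$ of a polynomial with vanishing Hessian determinant. The graph of the latter is a complete smooth surface of zero Gaussian curvature. By the theorem of Hartman and Nirenberg \cite{HN}, such a surface is a cylinder over a planar curve, which gives the stated form.
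\end{proof}

\begin{lem}\label{lem:implicit}
Let $\lambda$ be a fixed positive power of $\delta$, and fix an integer $k\ge2$. Let $F(x,z)$, $z\in\R$, be a polynomial of bounded degree with $F(0)=0$ and $\partial_zF(0)=\pm1$, whose terms of degree $i$ have coefficients $O(\lambda^{i-1})$. Then there are a smooth function $\zeta$ and a bounded polynomial $\tilde\zeta$ of degree at most $k$ such that, on each fixed ball,
\[
|F(x,z)|\sim|z-\zeta(x)|,\qquad\|\zeta-\tilde\zeta\|_{C^2}\lesssim\lambda^k.
\]
\end{lem}

\begin{proof}
We have $F(x,z)=\lambda^{-1}F_0(\lambda x,\lambda z)$ with $F_0$ bounded. By the implicit function theorem, $|F_0|\sim|z-\zeta_0(x)|$ on a ball of radius $\sim1$ about $0$, where each derivative of $\zeta_0$ is $O(1)$. Take $\zeta(x)=\lambda^{-1}\zeta_0(\lambda x)$, and let $\tilde\zeta$ be its Taylor polynomial at $0$.
\end{proof}

\section{Decoupling for Type I cells}\label{sec:I}

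In this section, we prove the following proposition.

\begin{prop}\label{prop:I}
A Type I cell of level $\sigma$ splits into cells of level $\delta$ with weight $\kappa^{-C_n}(\sigma/\delta)^{(l+j)\theta}$.
\end{prop}

It follows by iterating one step for the model surface.

\begin{lem}\label{lem:stepI}
Let $G$ be a bounded bivariate polynomial of degree at most $d$, and let $E\sub[-1,1]^2$. If $j=1$, assume $\|\det D^2G\|\lesssim\kappa^2$. In the $\ell^2$ case, assume $D^2G\le O(\kappa)I$ on $E$. Then $E$ is covered by $O(1)$ families $\mathcal W$ of parallelograms in a bounded region, each with a scale $\gamma\in[\kappa,\kappa^c]$, such that:
\begin{enumerate}
\item each $W\in\mathcal W$ contains a ball of radius $\gtrsim\gamma$, and $G$ is $\gamma$-flat on $W$;
\item the products $W\times T'$, $T'\in\mathcal T_\gamma$, decouple $G(u)-Q(v)$ at scale $\gamma$ with weight $\gamma^{-(l+j)\theta-3\eps}$.
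\end{enumerate}
Here $c>0$ depends only on $n,d,\eps$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:I} assuming Lemma \ref{lem:stepI}]
Suppose that $\sigma>\delta/\kappa$, and let $E$ be the projection of $Z\cap B$ to the $u$-plane. The hypotheses of Lemma \ref{lem:stepI} hold by Definition \ref{defn:level}. For each $W$ and $T'$, Lemma \ref{lem:child} gives a Type I cell $R'$ of level $\gamma\sigma$. The set $\Psi_Q(\mu R')$ lies within vertical distance $O(\gamma)$ of the graph of $G-Q$ over $\mu(W\times T')$. So these cells are admissible for $\Psi_Q$. As $\gamma\ge\kappa$, they are admissible for $\Psi$ by Corollary \ref{cor:cells}(b). Thus the original cell splits into Type I cells of levels $\gamma\sigma$, with weights $\gamma^{-(l+j)\theta-3\eps}$.

Repeat this for every cell whose level exceeds $\delta/\kappa$. The degree of $G$ does not increase, so the same $c$ works throughout. The process stops after at most $1+1/(c\eps)$ generations, and hence all implicit constants remain bounded. The weights along any chain multiply to at most
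\[
(\sigma/\delta)^{(l+j)\theta+3\eps}\le\kappa^{-3}(\sigma/\delta)^{(l+j)\theta}.
\]
Corollary \ref{cor:trivial} finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:stepI}}

Put $H=\det D^2G$, which has degree at most $2d$. Fix an integer $k\ge1+C_n/\eps$, where $C_n\ge4$ is the constant of Lemma \ref{lem:nondeg}. Define scales $\kappa<\lambda_0<\dots<\lambda_{2d}<w$ by
\[
\lambda_0^k=\kappa,\qquad\lambda_i^k=\lambda_{i-1},\qquad w^k=\lambda_{2d}.
\]
In each case below we keep only those $W$ that meet $E$.

\subsubsection{Totally degenerate case}
Suppose that $\|H\|\le w$, as always happens if $j=1$. Put $\gamma=w^\beta$. By Lemma \ref{lem:hessian}, after a rotation $G$ equals $h(u_1)$ plus an affine function, up to $O(\gamma)$ in $C^2$. In the $\ell^2$ case, $h''(u_1)\le O(\gamma)$ for $u\in E$. Lemma \ref{lem:curve}(b) with $I_0=[-2,2]$ shows that the strips $W=I\times[-2,2]$ have the required properties.

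From now on $\|H\|>w$, so that $j=2$.

\subsubsection{Nondegenerate part}
Put $\gamma=\kappa$. Take the grid squares $W$ of side $\gamma^{1/2}$ that contain a point of $E$ where $|H|>\lambda_0$. At such a point the eigenvalues of $D^2G$ have modulus $\gtrsim\lambda_0\gg\kappa$, so in the $\ell^2$ case they are negative. Lemma \ref{lem:nondeg} gives the weight
\[
\lambda_0^{-C_n}\gamma^{-(l+2)\theta-\eps}\le\gamma^{-(l+2)\theta-2\eps}.
\]

\subsubsection{Degenerate part}
Let $u\in E$ satisfy $|H(u)|\le\lambda_0$. Some derivative of $H$ at $u$ has size $\gtrsim\|H\|>w\gg\lambda_{2d}$. So there is a least $i\in[1,2d]$ for which a derivative of order $i$ exceeds $\lambda_i$ in modulus. With $\lambda=\lambda_i$, some derivative $F$ of $H$ of order $i-1$ then satisfies
\begin{equation}\label{eqn:gap}
|F(u)|\le\lambda^k,\qquad\max\{|\partial_1F(u)|,|\partial_2F(u)|\}>\lambda.
\end{equation}
There are $O(1)$ choices of $i$, of $F$, and of the larger partial derivative. Fix one, say with $|\partial_2F|\ge|\partial_1F|$, and let $E'\sub E$ be the corresponding set. Put $\gamma=\lambda^{k-1}$. We proceed in three stages.

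First, separate the grid squares of side $\lambda^2$ by the triangle inequality, with weight $\lambda^{-4}\le\gamma^{-\eps}$. Fix a square containing a point $u^*\in E'$. Lemma \ref{lem:implicit} applies to
\[
x\mapsto\frac{F(u^*+\lambda^2x)-F(u^*)}{\lambda^2\partial_2F(u^*)},
\]
whose terms of degree $m\ge2$ have coefficients $O(\lambda^{2m-3})=O(\lambda^{m-1})$. By \eqref{eqn:gap}, this function is $O(\lambda^{k-3})$ on $E'$. Hence the part of $E'$ in the square lies in
\[
\{u_1\in I_0,\ |u_2-\chi(u_1)|\lesssim\gamma\},
\]
where $|I_0|=\lambda^2$ and $\chi$ is a polynomial of degree at most $k$ with $|\chi'|\lesssim1$ and $|\chi''|\lesssim\lambda^{-2}$ on $I_0$.

Second, apply Lemma \ref{lem:curve}(a) to $\chi$. With weight $\gamma^{-\theta-\eps}$, it separates the parallelograms
\[
W_0=\{u_1\in I,\ |u_2-L(u_1)|\le C\gamma\},
\]
where $L$ is a tangent line of $\chi$ over $I$. They lie in a bounded dilate of the square, and $|I|\gtrsim\lambda\gamma^{1/2}\ge\gamma$ by \eqref{eqn:length}.

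Third, on each fixed dilate of $W_0$ we have $G=h(u_1)+O(\gamma)$, where $h(u_1)=G(u_1,L(u_1))$ is bounded. In the $\ell^2$ case, $h''(u_1)\le O(\gamma)$ for $u\in E\cap W_0$, since $D^2G$ is Lipschitz. Apply Lemma \ref{lem:curve}(b) to $h$ on $I$. It cuts $W_0$ into parallelograms $W$ on which $G$ is $\gamma$-flat, and separates the products $W\times T'$ with weight $\gamma^{-(l+1)\theta-\eps}$. By \eqref{eqn:length}, each $W$ has length $\gtrsim\min\{|I|,\gamma^{1/2}\}\gtrsim\gamma$, so it contains a ball of radius $\gtrsim\gamma$.

The three weights multiply to $\gamma^{-(l+2)\theta-3\eps}$. All the scales $\gamma$ that we used lie in $[\kappa,w^\beta]$, so the lemma is proved.\qed

\section{Decoupling for Type II cells}\label{sec:II}

In this section, we work in the $\ell^p$ case and reduce Type II to Type I by flat decoupling.

\begin{prop}\label{prop:II}
A Type II cell of level $\sigma$ splits into cells of level $\delta$ with weight $\kappa^{-C_n}(\sigma/\delta)^{(l+j)\theta}$.
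\end{prop}

Suppose that $\sigma>\delta/\kappa$. Let $d\ge1$ bound the degree of the polynomial $G(u_1,\rho)$ of the cell, take $\beta$ from Lemma \ref{lem:hessian}, and put
\[
K=\partial_\rho G,\qquad\lambda=\kappa^{\beta/3},\qquad w=\lambda^{1/(d+2)},\qquad E=\{x\in[-1,1]^2:|K(x)|\le\lambda\}.
\]
We call the $\rho$-direction \emph{vertical}.

\subsection{Degenerate part}

\begin{lem}\label{lem:cover}
The set $E$ is covered by a boundedly overlapping family of parallelograms $W$ in a bounded region, each with two vertical sides of some length $\eta_W$. Each $W$ meets $E$ and contains a ball of radius $\gtrsim w$, the polynomial $G$ is $w^2$-flat on $W$, and
\begin{equation}\label{eqn:count}
\sum_W\eta_W^{-l/2}\lesssim w^{-(l+j)/2}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Case $\|K\|\le w^2$.} Here $G(u_1,\rho)=G(u_1,0)+O(w^2)$, and we use vertical strips of width $w$. The sum in \eqref{eqn:count} is $O(w^{-1})$, which suffices as $l+j\ge2$.

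\emph{Case $\|K\|>w^2$ and $j=2$.} We use grid squares of side $w$. On each of them $\sup|K|\gtrsim w^{d+1}\gg\lambda$. So a square that meets $E$ also meets the algebraic curve $K^2=\lambda^2$. By Wongkew's theorem \cite{Wongkew}, the $w$-neighbourhood of the zero set of a nonzero bivariate polynomial of bounded degree has area $O(w)$ in a bounded region. Hence $O(w^{-1})$ squares meet $E$, and the sum is $O(w^{-1-l/2})$.

\emph{Case $\|K\|>w^2$ and $j=1$.} Since $\|\det D^2G\|\lesssim\kappa^2$, Lemma \ref{lem:hessian} gives
\[
G(x)=h(e\cdot x)+b\cdot x+O(\lambda),\qquad K(x)=h_1(e\cdot x)+O(\lambda),
\]
where $h_1=e_2h'+b_2$ satisfies $\sup_{[-2,2]}|h_1|\gtrsim w^2$. As before, an interval of length $w$ that meets $\{|h_1|\le C\lambda\}\cap[-2,2]$ contains one of the $O(1)$ solutions of $|h_1|=C\lambda$. So $E$ is covered by $O(1)$ rectangles of dimensions $w\times4$ with short side parallel to $e$, and $G$ is $w^2$-flat on them.

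Write such a rectangle as $x_0+Y[-1,1]^2$, and factor $Y=Y'O$, where $O$ is orthogonal and the second column of $Y'$ is vertical. Then $W=x_0+Y'[-2,2]^2$ has two vertical sides, contains the rectangle and lies in its dilate by $4$. Since $\eta_W\gtrsim w$, the sum is $O(w^{-l/2})$.
\end{proof}

For each $W$ choose $x^*\in W\cap E$. On $W$, the polynomial $G$ is within $O(w^2)$ of its tangent affine function at $x^*$, whose vertical slope is at most $\lambda\le w^2$ in modulus. Hence $G=L'(u_1)+O(w^2)$ on $W$ for a bounded affine function $L'$.

Apply Lemma \ref{lem:child} with $\gamma=w^2\ge\kappa$, tiling $[-1,1]^l$ by cubes of side $\sim\eta_W^{1/2}$. This gives a boundedly overlapping family of Type II cells of level $\gamma\sigma$. By \eqref{eqn:count}, it has $N\lesssim\gamma^{-(l+j)/4}$ members. By Corollary \ref{cor:cells}(c), it is admissible with weight
\begin{equation}\label{eqn:flat}
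N^{4\theta}\lesssim\gamma^{-(l+j)\theta}.
\end{equation}

\subsection{Nondegenerate part}

In each grid square of side $\lambda^2$ that meets $[-1,1]^2\setminus E$, choose a point $x^*$ of that set. Put
\[
W=x^*+[-\lambda^2,\lambda^2]^2,\qquad\gamma=\lambda^2|K(x^*)|,\qquad L'(u_1)=G(x^*)+\partial_1G(x^*)(u_1-x_1^*).
\]
Then $\kappa\le\lambda^3\le\gamma\lesssim\lambda^2$, and $G-L'=O(\gamma+\lambda^4)=O(\gamma)$ on $W$. Lemma \ref{lem:child} gives cells $R'$ of levels $\gamma\sigma$. They overlap boundedly and there are $O(\lambda^{-4-l})$ of them, so they are admissible with weight $\kappa^{-C_n}$.

We claim that each $R'$ is also of Type I. In its normalised coordinates, its polynomial $G'$ satisfies
\[
CG'(u_1,\rho)=\pm\rho+(\text{terms of degree }i\ge2\text{ with coefficients }O(\lambda^{2i-3})).
\]
Apply Lemma \ref{lem:implicit} to $C(G'(u_1,\rho)-u_2)$, with $z=\rho$ and with $k$ so large that $\lambda^k\le\delta^2$. On each fixed dilate of $R'$ we obtain
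\[
\Delta\sim\delta+\gamma\sigma|\rho-\zeta(u)|\sim\delta+\gamma\sigma|\rho-\tilde\zeta(u)|.
\]
The graphs $\rho=\zeta(u)$ and $u_2=G'(u_1,\rho)$ are the same surface, and both have bounded slopes. If $j=1$, computing its Gaussian curvature in the two ways gives
\[
\|\det D^2\tilde\zeta\|\lesssim\|\det D^2G'\|+\delta^2\lesssim\big(\delta/(\gamma\sigma)\big)^2.
\]
So $R'$ is a Type I cell of level $\gamma\sigma$, with polynomial $\tilde\zeta$.

\subsection{Iteration}

Together, the two families above split the original cell. Repeat the construction on the cells from the degenerate part for as long as their level exceeds $\delta/\kappa$, and then apply Corollary \ref{cor:trivial}. The degree of $G$ does not increase and each step multiplies the level by $w^2$, so there are $O(1)$ generations. To the cells from the nondegenerate part, apply Proposition \ref{prop:I}.

Along any chain the weights \eqref{eqn:flat} telescope, and the nondegenerate part is entered at most once. This proves Proposition \ref{prop:II}.\qed

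\section{Proof of the main theorem}\label{sec:proof}

In this section, we apply Propositions \ref{prop:I} and \ref{prop:II} and count the resulting cells.

\subsection{Preliminary reductions}

We distinguish three cases.
\begin{enumerate}
\item[(A)] $M_0$ is of Type II and $\partial_rg\equiv0$ on $\Omega$.
\item[(B)] $M_0$ can be written in the form of Type I with $D^2g\le0$. This includes every affine graph not covered by (A).
\item[(C)] Neither of these holds.
\end{enumerate}
In (A) and (B) we work in the $\ell^2$ case and take $j=2$. This suffices, as $\ell^2$ decoupling implies $\ell^p$ decoupling by H\"older's inequality. In (C) we work in the $\ell^p$ case, and let $j\in\{1,2\}$ be the maximal rank of $D^2g$ on $\Omega$.

Cover $Z$ by grid cubes $B$ of side $\kappa^2$ meeting it, and cover $\{|t|\le3/5\}$ by grid cubes $T$ of side $\kappa$. The products $B\times T$ are cells that cover $\Psi^{-1}(N_\delta(M))$. They are admissible with weight $\kappa^{-C_n}$.

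For each $B$, take the Taylor polynomial of $g$ of degree $d=\lceil1/\eps\rceil+1$ at a point of $\Omega$ within $O(\kappa^2)$ of the projection of $B$. On each fixed dilate of $B$, the error is $O(\kappa^{2(d-1)})=O(\delta^2)$ in $C^2$. Writing the graph of this polynomial in normalised coordinates shows that $B\times T$ has level $\kappa^2$, once we check (i) and (ii) of Definition \ref{defn:level}. If $j=1$, then $\det D^2g$ vanishes on $\Omega$, hence to infinite order at the chosen point, so it is $O(\delta^2)$ near $B$. In case (B), we have $D^2g\le O(\delta)I$ within $O(\delta)$ of $\Omega$. This gives (i) and (ii).

\subsection{Construction of the parallelograms}

In cases (B) and (C), split each of these cells by Proposition \ref{prop:I} or \ref{prop:II}. In case (A), the polynomial $G$ depends only on $u_1$. We apply Lemma \ref{lem:curve}(a) to it with $\gamma=\delta/\kappa^2$, and then Lemma \ref{lem:child} with $W=I\times[-1,1]$ and $T'=[-1,1]^l$. The resulting cells are admissible for $\Psi$ with weight $\gamma^{-\eps}$, because $\Psi$ does not change $y$.

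In all cases, discard the cells that miss $\Psi^{-1}(N_\delta(M))$. We are left with a family $\mathcal R$ of cells of level $\delta$ that covers this set and is admissible for $\Psi$ with weight
\begin{equation}\label{eqn:final}
\kappa^{-C_n}\delta^{-(l+j)\theta}.
\end{equation}
Each $R\in\mathcal R$ contains a ball of radius $\gtrsim\delta$, and $\Delta\lesssim\delta$ on each fixed dilate of $R$. Let
\[
\mathcal P=\{CP_R:R\in\mathcal R\}
\]
with $C$ large. By Corollary \ref{cor:cells}(a), this family covers $N_\delta(M)$ and overlaps boundedly, and its members contain balls of radius $\delta$ and lie within $O(\delta)$ of $\tilde M$. For the same reason, the inequality with weight \eqref{eqn:final} holds for functions Fourier supported in the members of $\mathcal P$. The construction does not depend on $p$.

In cases (A) and (B) we have $\theta=0$, and the proof is complete.

\subsection{Counting}

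In case (C), the weight \eqref{eqn:final} equals $\kappa^{-C_n}(\delta^{-(l+j)/2})^{\frac12-\frac1p}$. So Theorem \ref{thm:main} follows from the next lemma.

\begin{lem}\label{lem:count}
In case (C), $\#\mathcal P\gtrsim\delta^{-(l+j)/2}$.
\end{lem}

\begin{proof}
We first find an open part of $M_0$ that is a graph $r=g_1(y)$ with $D^2g_1$ of rank $j$. This is clear for Type I. For Type II, it suffices to show that $\partial_rg$ does not vanish identically on the set $V$ of interior points of $\Omega$ where $D^2g$ has rank $j$. Suppose that it does. As $V$ is open, $\nabla\partial_rg=0$ on $V$, which forces $j=1$. Then $D^2g=0$ at the remaining interior points, so $\nabla\partial_rg\equiv0$. Hence $\partial_rg\equiv0$ on $\Omega$, which is case (A).

Fix a small closed disc in the domain of $g_1$, and let $R=B\times T\in\mathcal R$ meet the corresponding part of $M_0\times\{|t|\le1/2\}$. Then $|r-g_1(y)|\lesssim\delta$ on $B$. Therefore $\eta\lesssim\delta$, so that $|T|\lesssim\delta^{l/2}$, and $g_1$ is $\delta$-flat on $S$.

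Since $S$ has diameter $O(\kappa)$, the Taylor polynomial of $g_1$ of degree $d$ at the centre $y_0$ of $S$ is also $\delta$-flat on $S$. Let $Y$ be the linear part of $\Xi_S$. Comparing quadratic coefficients gives
\[
Y^TD^2g_1(y_0)Y=O(\delta).
\]
If $j=2$, taking determinants gives $|S|\lesssim\delta$. If $j=1$, the smaller singular value of $Y$ is $O(\delta^{1/2})$, and so $|S|\lesssim\delta^{1/2}$. Thus $|S\times T|\lesssim\delta^{(l+j)/2}$. These products cover a set of measure $\gtrsim1$, and the lemma follows.
\end{proof}

\section{Appendix}\label{sec:app}

In this appendix, we extend Theorem \ref{thm:main} to the setting of \cite[Theorem 2.3]{LiYang2025}. There $\omega(t)=(t,\psi(t))$ with $t\in[-1,1]^l$, where $\psi$ is $C^2$, $\det D^2\psi\ne0$ and $\psi-t\cdot\nabla\psi>0$. Extend $\psi$ to a slightly larger cube. The last condition makes $\Psi$ a diffeomorphism, so $\Psi^{-1}(N_\delta(M))$ lies over $N_{C\delta}(M_0)$, which we take as $Z$. Three changes are needed.

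First, in Lemma \ref{lem:rescale} put $\psi_0=\psi(t_0)-t_0\cdot\nabla\psi(t_0)$ and
\[
a(\xi)=\frac{\xi_{l+1}-\nabla\psi(t_0)\cdot\xi'}{\psi_0},\qquad
Q(v)=-\frac{r_0}{\eta\psi_0}\big(\psi(t_0+\tau v)-\psi(t_0)-\tau\nabla\psi(t_0)\cdot v\big).
\]
Then $a(r\omega(t))=r-(r/r_0)\eta Q(v)$, so the lemma and Corollary \ref{cor:cells} hold with this $Q$.

Second, $Q$ is no longer quadratic. However, $D^2Q$ is bounded, has determinant bounded away from zero, and has a fixed modulus of continuity. These properties survive the rescalings in Lemma \ref{lem:nondeg} (applied to a polynomial minus $Q$) and Lemma \ref{lem:curve}. Theorem \ref{thm:BD} holds uniformly for functions $\phi$ with these properties, by the argument of \cite[Section 7]{BD2015}. Indeed, fix a large $N$. For small $\gamma$, the function $\phi$ is within $\gamma$ of its quadratic Taylor polynomial on each cube of side $(N\gamma)^{1/2}$. So passing from scale $N\gamma$ to scale $\gamma$ costs $O(N^{m\theta+\eps/2})\le N^{m\theta+\eps}$, and we iterate.

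Third, a Type I piece is now convex exactly when $D^2g$ and $D^2\psi$ are semidefinite of the same sign, and we let (B) denote this case. If that sign is positive, we reverse the sign conditions in the $\ell^2$ case. If $D^2\psi$ is indefinite, affine graphs of Type I fall under (C) with $j=0$. Every $G$ is then affine, and Lemma \ref{lem:stepI} holds with $W=[-1,1]^2$ and $\gamma=\kappa$, by Theorem \ref{thm:BD} for $Q$. In that case Lemma \ref{lem:count} needs only the bound $|T|\lesssim\delta^{l/2}$.

\begin{thebibliography}{BGLSX20}

\bibitem[BGLSX20]{BGLSX} C. Biswas, M. Gilula, L. Li, J. Schwend and Y. Xi, \emph{$\ell^2$ decoupling in $\R^2$ for curves with vanishing curvature}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BD15]{BD2015} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) 182 (2015), 351--389.

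\bibitem[BD17]{BD2017} J. Bourgain and C. Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. 133 (2017), 279--311.

\bibitem[BDK19]{BDK2019} J. Bourgain, C. Demeter and D. Kemp, \emph{Decouplings for real analytic surfaces of revolution}, arXiv:1908.07053.

\bibitem[GMO24]{GMO24} L. Guth, D. Maldague and C. Oh, \emph{$\ell^2$ decoupling theorem for surfaces in $\R^3$}, arXiv:2403.18431.

\bibitem[HN59]{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959), 901--920.

\bibitem[LY21]{LiYang2023} J. Li and T. Yang, \emph{Decoupling for smooth surfaces in $\R^3$}, arXiv:2110.08441.

\bibitem[LY24]{LiYang2024} J. Li and T. Yang, \emph{Two principles of decoupling}, arXiv:2407.16108.

\bibitem[LY25a]{LiYang2025} J. Li and T. Yang, \emph{Decoupling for surfaces with radial symmetry}, arXiv:2504.17100.

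\bibitem[LY25b]{LiYang2025b} J. Li and T. Yang, \emph{Decoupling for degenerate hypersurfaces}, arXiv:2507.02134.

\bibitem[PS07]{PS2007} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.

\bibitem[Wol00]{Wolff2000} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. 10 (2000), 1237--1288.

\bibitem[Won93]{Wongkew} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993), 177--184.

\bibitem[Yan21]{Yang2} T. Yang, \emph{Uniform $\ell^2$-decoupling in $\R^2$ for polynomials}, J. Geom. Anal. 31 (2021).

\end{thebibliography}

\end{document}
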